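\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\def\R{\mathbb R}\def\X{\mathbb X}\def\Y{\mathbb Y}\def\Z{\mathbb Z}
\def\W{\mathbb W}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\E{\mathbb E}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Weak Dirichlet processes and space-time white noise:\\
the $C^{0,1}$ chain rule and its sharp H\"older threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fabbri and Russo obtained a substitute for It\^o's formula for $F(t,\X(t))$, where $F$ is of class $C^{0,1}$ and $\X$ is an infinite dimensional weak Dirichlet process with finite quadratic variation. For stochastic evolution equations it requires a Hilbert--Schmidt noise coefficient and a gradient in the domain of the adjoint generator. We replace finite quadratic variation by a weaker condition, \emph{bounded innovation}, and prove the decomposition for cylindrical noise, any adapted drift and every $F\in C^{0,1}$.

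If the semigroup has Hilbert--Schmidt norm $O(r^{-\gamma})$, the noise coefficient need only be $2\gamma$-H\"older continuous, and neither uniqueness nor nondegeneracy is assumed. For the heat equation with space-time white noise the exponent is $1/2$, which includes super-Brownian motion. Counterexamples show that no weaker modulus of continuity suffices for the class of equations considered.
\end{abstract}

{\bf 2020 AMS MATH CLASSIFICATION:} 60H05, 60H15, 60H30.

\section{Introduction}

It\^o's formula needs two space derivatives, while the functions arising in stochastic control often have only one. For such a function $F$, one can still try to write $F(t,\X(t))$ as the expected stochastic integral plus a process orthogonal to all continuous local martingales. This is called a weak Dirichlet, or generalized Fukushima, decomposition.

This paper determines how regular the noise coefficient of a stochastic evolution equation must be for the decomposition to hold when the noise is cylindrical. We review the known results first and then describe the new ones.

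\subsection*{State of the art}

\paragraph{Stochastic calculus.}
Gozzi and Russo \cite{GR} proved that $C^{0,1}$ functions of weak Dirichlet processes with finite quadratic variation are weak Dirichlet processes. Di Girolami and Russo \cite{DGR} treated window processes by means of their $\chi$-quadratic variation. The general infinite dimensional statement is due to Fabbri and Russo: see \cite[Theorem 4.31]{FR} and \cite[Theorem 3.19]{FR1}. There $\partial_xF$ takes values in a space $\nu_0$ of linear functionals, and $\X$ must have finite quadratic variation in the norm dual to $\nu_0$. Later developments include path dependent functions \cite{BLT}, jumps \cite{BR} and applications to parabolic equations \cite{CR}.

\paragraph{Stochastic evolution equations in Hilbert spaces.}
In \cite{FR,FR1,FR2} that theorem is applied to mild solutions of
\[
\ud\X(t)=(A\X(t)+b(t))\ud t+\Sigma(t)\ud\W(t),
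\]
with $\Sigma$ Hilbert--Schmidt and $\nu_0=D(A^*)$. The purely cylindrical case is left open in \cite[Remark 6.2]{FR}. Both restrictions matter for the heat equation with space-time white noise. Its increments over a time $\ep$ have $L^2$-norm of order $\ep^{1/4}$, so its quadratic variation in $L^2$ is infinite. Moreover the gradient of a functional such as $\int\ell(x(\xi))\ud\xi$ is generally not in $D(A^*)$.

The closest results allowing cylindrical noise are those of Fuhrman and Tessitore \cite{FT1,FT2}. They compute the covariation of $F(\cdot,\X)$ with the driving Wiener process by Malliavin calculus. Their $F$ may be only G\^ateaux differentiable or locally Lipschitz, which is more general than here, but the drift and the noise coefficient are Lipschitz functions of the state. The mild It\^o formula of \cite{DJR} concerns twice differentiable functions.

\paragraph{H\"older continuous noise coefficients.}
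For the stochastic heat equation, pathwise uniqueness holds for H\"older exponents above $3/4$ \cite{MP} and at $3/4$ \cite{LXY}. It can fail below $3/4$ \cite{MMP}. For nondegenerate coefficients, weak uniqueness is proved in \cite{H1,H2}. We know of no earlier $C^{0,1}$ chain rule for white noise with a non-Lipschitz coefficient.

\subsection*{The contributions of the work}

At the level of stochastic calculus, Theorem \ref{th:chain} extends the theorem of Fabbri and Russo to processes with \emph{bounded innovation}. This condition does not bound the increments of $\X$. It bounds only the error made in forecasting a real Lipschitz function of $\X(t+\ep)$ at time $t$. For a Gaussian increment, that error is controlled by the operator norm of the covariance, whereas the quadratic variation involves its trace.

The main result is Theorem \ref{th:main}. It gives the decomposition, for every $F\in C^{0,1}$, when $\Sigma(t)=\sigma(t,\X(t))+\tau(t)$. Here $\tau$ is any predictable Hilbert--Schmidt coefficient, and $\sigma$ is a cylindrical coefficient satisfying
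\[
\|e^{rA}(\sigma(t,x)-\sigma(t,y))\|_2\le Lr^{-\gamma}\big(|x-y|^{2\gamma}+|x-y|\big)
\]
for some $\gamma<1/2$. This covers the case left open in \cite{FR}. For the heat equation it covers every continuous solution with a $1/2$-H\"older coefficient, well below the threshold for pathwise uniqueness.

The exponent is optimal, even among general moduli of continuity. Theorem \ref{th:diag} shows this for every $\gamma\in(0,1/2)$, with an autonomous equation without drift. Theorem \ref{th:heat} shows it for the scalar heat equation with a local coefficient $\varphi(t,u(t,\xi))$ and an additive one-dimensional Brownian forcing. We do not know whether this forcing can be dispensed with.

Several ideas come from earlier work. The treatment of adapted remainders by the stochastic Fubini theorem follows \cite{GR,FR}. Comparison with a simpler equation on a short interval is used in \cite{FP}, and comparison with Lipschitz approximations in \cite{KS,H1}. Lemma \ref{lm:var} is an infinitesimal form of the Girsanov proof of transportation inequalities \cite{DGW,KhS}. Theorem \ref{th:heat} uses the known fact that Euclidean Lipschitz functions on a discrete cube need not concentrate \cite{LT}.

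\medskip
Section \ref{sec:prel} fixes the notation. Section \ref{sec:inn} contains the abstract chain rule, Section \ref{sec:spde} its application to evolution equations, and Section \ref{sec:sharp} the counterexamples.

\section{Preliminaries and notations}\label{sec:prel}

We fix $T>0$ and a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t),\P)$ satisfying the usual conditions. Blackboard bold letters denote vector valued processes. All local martingales are real and continuous. Continuous processes on $[0,T]$ are kept constant after $T$. We write $\|Y\|_\infty=\sup_{t<T}|Y(t)|$ and
\[
\Delta_\ep Y(r)=Y(r+\ep)-Y(r),\qquad
[Y,N]^\ep(t)=\frac1\ep\int_0^t\Delta_\ep Y(r)\,\Delta_\ep N(r)\ud r .
\]
The covariation $[Y,N]$, when it exists, is the continuous process such that $[Y,N]^\ep(t)\to[Y,N](t)$ in probability for each $t$. For continuous semimartingales it is the usual bracket \cite{RV}. We put $[N]=[N,N]$.

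\begin{Definition}
A real continuous adapted process $Y$ is a \emph{weak Dirichlet process} if there is a local martingale $M$, with $M(0)=0$, such that $[Y-M,N]=0$ for every local martingale $N$. The process $M$ is unique and is called the \emph{martingale part} of $Y$.
\end{Definition}

Local martingales are closed under uniform convergence in probability (ucp). If $N_n(0)=0$, then $N_n\to0$ ucp if and only if $[N_n](T)\to0$ in probability.

For a separable Banach space $B$, the class $C^{0,1}([0,T]\times B)$ consists of the continuous functions with a jointly continuous Fr\'echet derivative $\partial_xF$. The Banach space $C^1_b(B)$ consists of the bounded $C^1$ functions with bounded derivative. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. We use the Kirszbraun--Valentine theorem \cite[Chapter 1]{BL}: a Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same constant.

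\section{Processes with bounded innovation}\label{sec:inn}

Let $B$ be a separable Banach space and let $\nu_0$ be a Banach space continuously embedded in $B^*$. We define a continuous seminorm on $B$ by
\[
|x|_*=\sup\{\langle z,x\rangle:\ |z|_{\nu_0}\le1\}.
\]
Let $\X$ be a continuous adapted $B$-valued process.

\begin{Definition}\label{def:inn}
A \emph{test field} is a family $(G(\cdot,x))_{x\in B}$ of real progressively measurable processes such that $|G(r,x)-G(r,y)|\le|x-y|_*$ identically.

The process $\X$ has \emph{bounded $\nu_0$-innovation} if for every $\eta>0$ there are $K,\ep_0>0$ with the following property. For every $\ep<\ep_0$ and every test field $G$, there is a real progressively measurable process $g$ such that
\begin{equation}\label{eq:inn}
\P\Big(\frac1\ep\int_0^{T-\ep}|G(r,\X(r+\ep))-g(r)|^2\ud r>K\Big)\le\eta .
\end{equation}
\end{Definition}

\begin{Hypothesis}\label{hp:lin}
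For every $z$ in a dense linear subspace $D$ of $\nu_0$, the process $\langle z,\X\rangle$ is a weak Dirichlet process. Its martingale part is denoted by $M^z$.
\end{Hypothesis}

An \emph{elementary process} is a finite sum $\Z=\sum_i z_i1_{\Gamma_i}1_{[s_i,t_i)}$, with $z_i\in D$ and $\Gamma_i\in\mathscr F_{s_i}$. We set
\[
I(\Z)=\sum_i1_{\Gamma_i}\big(M^{z_i}(t_i\wedge\cdot)-M^{z_i}(s_i\wedge\cdot)\big).
\]
Under Hypothesis \ref{hp:lin}, for every local martingale $N$ and every $t$,
\begin{equation}\label{eq:elem}
\frac1\ep\int_0^t\langle\Z(r),\Delta_\ep\X(r)\rangle\,\Delta_\ep N(r)\ud r\longrightarrow[I(\Z),N](t)\quad\text{in probability}.
\end{equation}
In particular $I$ is well defined and linear.

\begin{Theorem}\label{th:chain}
Suppose that $\X$ has bounded $\nu_0$-innovation and satisfies Hypothesis \ref{hp:lin}. Let $F\in C^{0,1}([0,T]\times B)$, with $\partial_xF$ continuous into $\nu_0$, and put $\Z^F=\partial_xF(\cdot,\X)$.
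\begin{itemize}
\item[(i)] There is a local martingale $M^F$ such that $I(\Z_n)\to M^F$ ucp whenever the $\Z_n$ are elementary and $\|\Z_n-\Z^F\|_\infty\to0$ in probability, the norm being that of $\nu_0$.
\item[(ii)] $F(\cdot,\X)$ is a weak Dirichlet process with martingale part $M^F$.
\end{itemize}
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 4.31]{FR}. The assumptions there give Hypothesis \ref{hp:lin} with $M^z=\langle z,\mathbb M-\mathbb M(0)\rangle$, where $\mathbb M$ is the vector valued martingale part of $\X$. Hence $M^F=\int\langle\Z^F,\ud\mathbb M\rangle$. Condition {\bf H1} in the definition of the $\chi$-quadratic variation implies that $\ep^{-1}\int_0^T|\Delta_\ep\X|_*^2\ud r$ is bounded in probability as $\ep\to0$. So \eqref{eq:inn} holds with $g(r)=G(r,\X(r))$.
\end{Remark}

\begin{Lemma}\label{lm:key}
Let $\eta,K$ be as in Definition \ref{def:inn}. Let $N$ be a local martingale, $t\le T$ and $\kappa>0$. For each $\ep$, let $G_\ep$ be a test field, $\Xi_\ep$ a right continuous real process and $\Omega_\ep$ an event on which
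\[
\Xi_\ep(r)=\kappa\,G_\ep(r,\X(r+\ep)),\qquad r\le T-\ep .
\]
If $\|\Xi_\ep\|_\infty\to0$ in probability, then for every $\theta>0$
\[
\limsup_{\ep\to0}\P\Big(\Omega_\ep\cap\Big\{\Big|\frac1\ep\int_0^t\Xi_\ep\,\Delta_\ep N\ud r\Big|>\kappa\sqrt{K[N](T)}+\theta\Big\}\Big)\le\eta .
\]
\end{Lemma}

\begin{proof}
The integral over $[T-\ep,T]$ contributes at most $2\|\Xi_\ep\|_\infty\|N\|_\infty$. So we may replace $t$ by $t'=t\wedge(T-\ep)$.

Choose numbers $\delta_\ep\to0$ with $\P(\|\Xi_\ep\|_\infty>\delta_\ep)\to0$. Let $g_\ep$ be given by \eqref{eq:inn} for $G_\ep$, and let $\tilde g_\ep$ be $\kappa g_\ep$ truncated to $[-\delta_\ep,\delta_\ep]$. When $\|\Xi_\ep\|_\infty\le\delta_\ep$, we have $|\Xi_\ep-\tilde g_\ep|\le|\Xi_\ep-\kappa g_\ep|$. Thus on $\Omega_\ep$, outside an event of probability $\eta+o(1)$, the Cauchy--Schwarz inequality gives
\[
\Big|\frac1\ep\int_0^{t'}(\Xi_\ep-\tilde g_\ep)\,\Delta_\ep N\ud r\Big|\le\kappa\sqrt{K\,[N,N]^\ep(T)}.
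\]
Here $[N,N]^\ep(T)\to[N](T)$ in probability. By the stochastic Fubini theorem,
\[
\frac1\ep\int_0^{t'}\tilde g_\ep\,\Delta_\ep N\ud r=\int_0^T\Big(\frac1\ep\int_{[v-\ep,v]\cap[0,t']}\tilde g_\ep(r)\ud r\Big)\ud N(v).
\]
The integrand is predictable and bounded by $\delta_\ep$, so this term tends to zero in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chain}]
Fix $\eta>0$ and the corresponding $K$.

\emph{Step 1.} Let $\Z$ be elementary and $\kappa>0$. Apply Lemma \ref{lm:key} with $t=T$, $N=I(\Z)$, $\Xi_\ep=\langle\Z,\Delta_\ep\X\rangle$, $\Omega_\ep=\{\|\Z\|_\infty\le\kappa\}$ and
\[
G_\ep(r,x)=\kappa^{-1}1_{\{|\Z(r)|_{\nu_0}\le\kappa\}}\langle\Z(r),x-\X(r)\rangle .
\]
Using \eqref{eq:elem} and letting $\theta\to0$, we obtain
\[
\P\big(\|\Z\|_\infty\le\kappa,\ [I(\Z)](T)>\kappa^2K\big)\le\eta .
\]
Since $K$ depends on neither $\Z$ nor $\kappa$, the map $I$ is continuous for ucp convergence.

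The process $\Z^F$ is continuous, adapted and separably valued in $\nu_0$. We can therefore approximate it ucp by elementary processes, sampling on a fine grid and replacing each sample by a variable with finitely many values in $D$. This proves (i).

\emph{Step 2.} Put $Y=F(\cdot,\X)$. Fix $N$, $t$ and $\kappa,\theta>0$. By Step 1 and the Kunita--Watanabe inequality, there is an elementary $\Z$ with
\begin{equation}\label{eq:close}
\P(\|\Z-\Z^F\|_\infty>\kappa)\le\eta,\qquad \P\big(|[I(\Z)-M^F,N](t)|>\theta\big)\le\eta .
\end{equation}
The graph of $\X$ is compact and $\partial_xF$ is continuous. So there are $\delta>0$ and an event $\Omega'$, with $\P(\Omega')\ge1-2\eta$, on which
\[
|\partial_xF(r',\X(r)+y)-\Z(r)|_{\nu_0}\le2\kappa\quad\text{whenever } r<T,\ |r'-r|\le\delta,\ |y|\le\delta .
\]
For $\ep\le\delta$ and $r\le T-\ep$, define
\begin{align*}
\Theta_\ep(r,y)&=F(r+\ep,\X(r)+y)-F(r,\X(r))-\langle\Z(r),y\rangle,\\
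G_\ep(r,x)&=(-1)\vee\inf_{y}\Big\{\frac{\Theta_\ep(r,y)}{2\kappa}+|x-\X(r)-y|_*\Big\},
\end{align*}
where $y$ runs over a countable dense subset of the ball $\{|y|\le\delta\}$. Put $G_\ep=0$ for $r>T-\ep$. Then $G_\ep$ is a test field.

Let $\Xi_\ep=\Delta_\ep Y-\langle\Z,\Delta_\ep\X\rangle$, so that $\|\Xi_\ep\|_\infty\to0$ a.s. On $\Omega'$, the function $\Theta_\ep(r,\cdot)$ is $2\kappa$-Lipschitz for $|\cdot|_*$ on that ball. Hence $\Xi_\ep(r)=2\kappa G_\ep(r,\X(r+\ep))$ for $r\le T-\ep$ on
\[
\Omega_\ep=\Omega'\cap\{\|\Delta_\ep\X\|_\infty\le\delta,\ \|\Xi_\ep\|_\infty\le2\kappa\}.
\]
Lemma \ref{lm:key}, \eqref{eq:elem} and \eqref{eq:close} now give
\[
\limsup_{\ep\to0}\P\Big(\big|[Y,N]^\ep(t)-[M^F,N](t)\big|>2\kappa\sqrt{K[N](T)}+3\theta\Big)\le4\eta .
\]
Letting $\kappa\to0$ and then $\eta\to0$ proves (ii).
\end{proof}

\section{The case of stochastic evolution equations with cylindrical noise}\label{sec:spde}

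\subsection{The setting and the main result}

Let $H$ and $U$ be separable Hilbert spaces and let $\W$ be a cylindrical $(\mathscr F_t)$-Wiener process on $U$. A $Q$-Wiener process is included by taking for $U$ the range of $Q^{1/2}$. Let $A$ generate a $C_0$-semigroup on $H$, and put $c_A=\sup_{r\le1}\|e^{rA}\|$.

\begin{Hypothesis}\label{hp:sigma}
The set $\mathcal O\subset H$ is Borel and $\sigma:[0,T]\times\mathcal O\to\mathcal L(U,H)$ is strongly Borel measurable. There are $\gamma\in[0,1/2)$ and $L>0$ such that, for all $r\in(0,1]$, $t\le T$ and $x,y\in\mathcal O$,
\begin{align*}
\|e^{rA}\sigma(t,x)\|_2&\le Lr^{-\gamma}(1+|x|),\\
\|e^{rA}(\sigma(t,x)-\sigma(t,y))\|_2&\le Lr^{-\gamma}\big(|x-y|^{2\gamma}+|x-y|\big).
\end{align*}
\end{Hypothesis}

Let $b$ and $\tau$ be predictable processes with values in $H$ and in the Hilbert--Schmidt operators from $U$ to $H$, respectively. We consider an adapted $\mathcal O$-valued process $\X$, continuous in $H$, such that almost surely
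\begin{equation}\label{eq:int}
\int_0^T\big(|b(r)|+\|\tau(r)\|_2^2\big)\ud r+\sup_{r\le T}\|\sigma(r,\X(r))\|<\infty .
\end{equation}
With $\Sigma(r)=\sigma(r,\X(r))+\tau(r)$, we assume that for every $t$
\begin{equation}\label{eq:mild}
\X(t)=e^{tA}\X(0)+\int_0^te^{(t-r)A}b(r)\ud r+\int_0^te^{(t-r)A}\Sigma(r)\ud\W(r)\quad\text{a.s.}
\end{equation}
The filtration may be larger than that of $\W$, and \eqref{eq:mild} may have other solutions. In this section $\nu_0=H^*\equiv H$.

\begin{Theorem}\label{th:main}
Assume Hypothesis \ref{hp:sigma}, \eqref{eq:int} and \eqref{eq:mild}. Then $\X$ has bounded $H$-innovation. For every $F\in C^{0,1}([0,T]\times H)$, the process $F(\cdot,\X)$ is a weak Dirichlet process with martingale part
\[
\int_0^\cdot\big\langle\Sigma(r)^*\partial_xF(r,\X(r)),\ud\W(r)\big\rangle .
\]
\end{Theorem}

\begin{Remark}
The choice $\sigma=0$ gives the convolution type processes of \cite{FR,FR1}, with no condition involving $D(A^*)$.

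In \cite[Remark 6.2]{FR}, the two bounds of Hypothesis \ref{hp:sigma} are replaced by $K(r)(1+|x|)$ and $K(r)|x-y|$, where $\int_0^1K(r)^2r^{-2\alpha}\ud r<\infty$ for some $\alpha\in(0,1/2)$. This implies Hypothesis \ref{hp:sigma} with $\gamma=1/2-\alpha$, since $\|e^{rA}S\|_2\le c_A\|e^{sA}S\|_2$ for $s\le r\le1$.
\end{Remark}

Now take $H=L^2(0,1)$ and $A=\partial_\xi^2$, with Dirichlet, Neumann or periodic boundary conditions. Let $\W$ be cylindrical on $H$, which corresponds to space-time white noise. Let $\W'$ be a second Wiener process such that $(\W,\W')$ is a cylindrical $(\mathscr F_t)$-Wiener process. Consider
\begin{equation}\label{eq:she}
\ud u=(\partial_\xi^2u+b(t))\ud t+\varphi(t,\xi,u(t,\xi))\ud\W+\tau(t)\ud\W',
\end{equation}
where $b,\tau$ are predictable and $\int_0^T(|b|+\|\tau\|_2^2)\ud r<\infty$ a.s.

\begin{Corollary}\label{cor:she}
Let $\varphi$ be Borel, with $\varphi(\cdot,\cdot,0)$ bounded and
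\[
|\varphi(t,\xi,v)-\varphi(t,\xi,v')|\le L\big(|v-v'|^{1/2}+|v-v'|\big).
\]
For every jointly continuous adapted mild solution $u$ of \eqref{eq:she} and every $F\in C^{0,1}([0,T]\times L^2(0,1))$, the process $F(\cdot,u)$ is a weak Dirichlet process with martingale part
\[
\int_0^\cdot\langle\varphi(r,\cdot,u(r))\,\partial_xF(r,u(r)),\ud\W\rangle+\int_0^\cdot\langle\tau(r)^*\partial_xF(r,u(r)),\ud\W'\rangle .
\]
\end{Corollary}

\begin{proof}
Take $\mathcal O=C([0,1])$ and let $\sigma(t,x)$ be multiplication by $\varphi(t,\cdot,x(\cdot))$. Its operator norm is bounded along each path of $u$. If $S_f$ denotes multiplication by $f$, the heat kernel bound gives $\|e^{rA}S_f\|_2\le Cr^{-1/4}|f|_{L^2}$. Jensen's inequality gives $\big||x-y|^{1/2}\big|_{L^2}\le|x-y|_{L^2}^{1/2}$. So Hypothesis \ref{hp:sigma} holds with $\gamma=1/4$.
\end{proof}

\begin{Example}
The corollary applies to $\varphi(v)=\sqrt{v^+}$ (super-Brownian motion), to $\varphi(v)=\sqrt{(v(1-v))^+}$ (the stepping stone model) and to $\varphi(v)=v$. One may take $F(x)=\int_0^1\ell(x(\xi))\ud\xi$ with $\ell'$ Lipschitz.
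\end{Example}

\subsection{A Lipschitz equation at scale $\ep$}

Put $a=1/2-\gamma$. For $\ep\le1$ and $S\in\mathcal L(U,H)$, define
\[
\|S\|_{(\ep)}^2=c_A^2\,\frac{\ep^a}{a}\int_0^\ep r^{-a}\|e^{rA}S\|_2^2\ud r .
\]
On the operators for which it is finite, this is a separable pre-Hilbert norm. Since $\|e^{rA}S\|_2\le c_A\|e^{sA}S\|_2$ for $s\le r$, we have
\[
\|e^{rA}S\|_2^2\le a\ep^{-a}r^{a-1}\|S\|_{(\ep)}^2,\qquad 0<r\le\ep .
\]
The factor $a\ep^{-a}r^{a-1}$ has integral one over $(0,\ep)$. Hence, for progressively measurable $\Phi$ and $t\le s\le t+\ep$,
\begin{equation}\label{eq:conv}
\E\Big|\int_t^se^{(s-r)A}\Phi(r)\ud\W(r)\Big|^2\le\sup_{t\le r\le s}\E\|\Phi(r)\|_{(\ep)}^2 .
\end{equation}

As $1-a-2\gamma=a$, Hypothesis \ref{hp:sigma} gives
\[
\|\sigma(t,x)-\sigma(t,y)\|_{(\ep)}\le\frac{c_AL}{a}\,(\sqrt\ep)^{1-2\gamma}\big(|x-y|^{2\gamma}+|x-y|\big).
\]
By Young's inequality, there are $C_0>0$ and $\ep_0\in(0,1\wedge T)$ such that
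\begin{equation}\label{eq:coarse}
\|\sigma(t,x)-\sigma(t,y)\|_{(\ep)}\le\tfrac18|x-y|+C_0\sqrt\ep,\qquad\ep<\ep_0 .
\end{equation}
This is the only place where the value $2\gamma$ of the exponent is used.

Fix $\ep<\ep_0$, a number $R>0$ and a compact set $\mathcal K\subset H$ that meets $\mathcal O$. Put $\delta=8C_0\sqrt\ep$. Let $\{x_1,\dots,x_n\}$ be a maximal $\delta$-separated subset of $\mathcal K\cap\mathcal O$.

\begin{Lemma}\label{lm:lip}
There is a strongly Borel measurable $\tilde\sigma:[0,T]\times H\to\mathcal L(U,H)$, bounded for $\|\cdot\|_{(\ep)}$, such that:
\begin{itemize}
\item[(i)] $\|\tilde\sigma(t,x)\|\le R$ and $\|\tilde\sigma(t,x)-\tilde\sigma(t,y)\|_{(\ep)}\le|x-y|/4$ for all $t,x,y$;
\item[(ii)] $\|\tilde\sigma(t,x)-\sigma(t,x)\|_{(\ep)}\le\delta$ whenever $x\in\mathcal K\cap\mathcal O$ and $\|\sigma(t,x)\|\le R$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $R'<\infty$ be the supremum of $\|\sigma\|_{(\ep)}$ on $[0,T]\times(\mathcal K\cap\mathcal O)$, and let
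\[
\mathcal C=\{S:\ \|S\|\le R,\ \|S\|_{(\ep)}\le R'\}.
\]
This convex set is complete for $\|\cdot\|_{(\ep)}$. Indeed, a Cauchy sequence has a subsequence converging in the weak operator topology, and Fatou's lemma shows that it converges in $\|\cdot\|_{(\ep)}$ to the same limit. So the metric projection $\pi$ onto $\mathcal C$ is defined on the Hilbert completion and is $1$-Lipschitz.

By \eqref{eq:coarse}, the map $x_i\mapsto\pi\sigma(t,x_i)$ is $\frac14$-Lipschitz for each $t$. By separability, we can partition $[0,T]$ into countably many Borel sets $J_j$, with points $t_j\in J_j$, so that
\[
\max_i\|\sigma(t,x_i)-\sigma(t_j,x_i)\|_{(\ep)}\le\delta/2,\qquad t\in J_j .
\]
For $t\in J_j$, let $\tilde\sigma(t,\cdot)$ be a Kirszbraun extension of $x_i\mapsto\pi\sigma(t_j,x_i)$, composed with $\pi$. Then (i) holds. Strong measurability follows because $e^{rA}\tilde\sigma$ is Borel for each $r\in(0,\ep]$ and converges strongly to $\tilde\sigma$ as $r\to0$.

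For $x$ as in (ii), we have $\sigma(t,x)\in\mathcal C$, and $|x-x_i|<\delta$ for some $i$. The triangle inequality and \eqref{eq:coarse} bound the difference by $\delta/4+\delta/2+\delta/4$.
\end{proof}

For $t\le T-\ep$ and $x\in H$, consider
\begin{equation}\label{eq:proxy}
\Y(s)=e^{(s-t)A}x+\int_t^se^{(s-r)A}\tilde\sigma(r,\Y(r))\ud\W(r),\qquad t\le s\le t+\ep .
\end{equation}
By \eqref{eq:conv}, the right-hand side is a contraction for the norm $\sup_s\|\Y(s)\|_{L^2(\Omega)}$. So there is a unique solution $\Y^{t,x}$ bounded in $L^2$. Picard iteration shows that it is adapted to the filtration $(\mathscr G_s)$ generated by the increments of $\W$ after $t$. It also shows that its law does not depend on the stochastic basis.

\begin{Lemma}\label{lm:var}
If $G:H\to\R$ is $1$-Lipschitz, then $\operatorname{Var}G(\Y^{t,x}(t+\ep))\le2c_A^2R^2\ep$.
\end{Lemma}

\begin{proof}
Write $\Y=\Y^{t,x}$ and $\zeta=G(\Y(t+\ep))$. Let $h$ be a bounded $(\mathscr G_s)$-predictable $U$-valued process on $[t,t+\ep]$. For $\theta>0$, let $\Q_\theta$ have as density the stochastic exponential $\mathcal E_\theta$ of $\theta\int\langle h,\ud\W\rangle$. Under $\Q_\theta$, the process $\W^\theta=\W-\theta\int h\ud r$ is a cylindrical Wiener process.

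Let $\Y^\theta$ solve \eqref{eq:proxy} under $\Q_\theta$, with $\W^\theta$ in place of $\W$. The process $\Y$ solves that equation with the additional drift $\theta\tilde\sigma(r,\Y(r))h(r)$. Since $\tilde\sigma$ is bounded in both norms, $d_\theta=\sup_s\|\Y(s)-\Y^\theta(s)\|_{L^2(\Q_\theta)}$ is finite. By \eqref{eq:conv},
\[
d_\theta\le\theta c_AR\sqrt\ep\,\Big(\E_{\Q_\theta}\int_t^{t+\ep}|h|^2\ud r\Big)^{1/2}+\frac14d_\theta .
\]
The law of $\Y^\theta$ under $\Q_\theta$ is that of $\Y$ under $\P$. Therefore
\[
\E[(\mathcal E_\theta-1)\zeta]=\E_{\Q_\theta}\big[G(\Y(t+\ep))-G(\Y^\theta(t+\ep))\big]\le d_\theta .
\]
As $\theta\to0$, $(\mathcal E_\theta-1)/\theta$ tends to $\int\langle h,\ud\W\rangle$ in $L^2$. Thus
\[
\E\Big[\zeta\int_t^{t+\ep}\langle h,\ud\W\rangle\Big]\le\frac43c_AR\sqrt\ep\,\Big(\E\int_t^{t+\ep}|h|^2\ud r\Big)^{1/2}.
\]
By It\^o's representation theorem, $\zeta-\E\zeta$ is an $L^2$ limit of such integrals. The claim follows since $(4/3)^2<2$.
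\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\emph{Step 1: localization.} Fix $\eta\in(0,1)$. The law of $\X$ on $C([0,T];H)$ is tight. So we can choose a compact $\mathcal K$ and $R>0$ such that the stopping time
\[
\rho=T\wedge\inf\Big\{t:\ \X(t)\notin\mathcal K\ \text{ or }\ \|\sigma(t,\X(t))\|>R\ \text{ or }\int_0^t(|b|+\|\tau\|_2^2)\ud r>R\Big\}
\]
satisfies $\P(\rho<T)\le\eta/2$. Fix $\ep<\ep_0$ and take $\delta$, $(x_i)$ and $\tilde\sigma$ as above. Below, $C$ does not depend on $\ep$, on $t$ or on the test field.

\emph{Step 2: comparison.} Fix $t\le T-\ep$. On $\{t<\rho\}$, let $\iota$ be the first index with $|\X(t)-x_\iota|<\delta$. Put $\iota=1$ elsewhere. Then $\iota$ is $\mathscr F_t$-measurable. Let $\Y=\Y^{t,x_\iota}$ and
\[
e(t)=\sup_{t\le s\le t+\ep}\big\|1_{\{s<\rho\}}(\X(s)-\Y(s))\big\|_{L^2(\Omega)}<\infty .
\]
On $\{s<\rho\}$, the local property of the stochastic integral gives
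\begin{align*}
\X(s)-\Y(s)={}&e^{(s-t)A}(\X(t)-x_\iota)+\int_t^se^{(s-r)A}1_{\{r<\rho\}}b(r)\ud r\\
&+\int_t^se^{(s-r)A}1_{\{r<\rho\}}\big(\tau(r)+\sigma(r,\X(r))-\tilde\sigma(r,\Y(r))\big)\ud\W(r).
\end{align*}
For $r<\rho$, Lemma \ref{lm:lip} gives $\|\sigma(r,\X(r))-\tilde\sigma(r,\Y(r))\|_{(\ep)}\le\delta+|\X(r)-\Y(r)|/4$. Put
\[
\mu(t)=\E\int_t^{t+\ep}1_{\{r<\rho\}}(|b|+\|\tau\|_2^2)\ud r .
\]
Using \eqref{eq:conv} and $\int_0^\rho|b|\ud r\le R$, we get
\[
e(t)\le(c_A+1)\delta+c_A(\sqrt R+1)\sqrt{\mu(t)}+e(t)/4 .
\]
Hence $e(t)^2\le C(\ep+\mu(t))$. Note that $\int_0^{T-\ep}\mu(t)\ud t\le R\ep$.

\emph{Step 3: the forecast.} Let $G$ be a test field. Put $\chi(t)=1_{\{t+\ep<\rho\}}$ and $\Xi(t)=G(t,\X(t+\ep))-G(t,\X(t))$. The process $\chi\Xi$ is bounded. Using optional projections and the convention $0/0=0$, define the progressively measurable process
\[
g(t)=G(t,\X(t))+\frac{\E[\chi(t)\Xi(t)\mid\mathscr F_t]}{\E[\chi(t)\mid\mathscr F_t]} .
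\]
For fixed $t$, it minimizes $\E[\chi(t)|G(t,\X(t+\ep))-c|^2]$ among $\mathscr F_t$-measurable variables $c$.

Let $c$ be the conditional mean of $G(t,\Y(t+\ep))$ given $\mathscr F_t$. Each $\Y^{t,x_i}$ is independent of $\mathscr F_t$, while $\iota$ and $G(t,\cdot)$ are $\mathscr F_t$-measurable. Lemma \ref{lm:var} therefore applies conditionally and yields
\[
\E\big[\chi(t)|G(t,\X(t+\ep))-g(t)|^2\big]\le2e(t)^2+4c_A^2R^2\ep\le C(\ep+\mu(t)).
\]
Integrating in $t$, we obtain
\[
\E\Big[1_{\{\rho=T\}}\frac1\ep\int_0^{T-\ep}|G(t,\X(t+\ep))-g(t)|^2\ud t\Big]\le C .
\]
Markov's inequality gives \eqref{eq:inn} with $K=2C/\eta$.

\emph{Step 4: the martingale part.} Let $z\in D(A^*)$, a dense subspace of $H$. Pair \eqref{eq:mild} with $z$ and use $e^{sA^*}z=z+\int_0^se^{vA^*}A^*z\ud v$. After stopping $\int\|\Sigma\|^2\ud r$, the stochastic Fubini theorem gives
\[
\langle z,\X(t)\rangle=\langle z,\X(0)\rangle+\int_0^t\big(\langle A^*z,\X\rangle+\langle z,b\rangle\big)\ud r+\int_0^t\langle\Sigma^*z,\ud\W\rangle .
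\]
So Hypothesis \ref{hp:lin} holds, and $I(\Z)=\int\langle\Sigma^*\Z,\ud\W\rangle$ for elementary $\Z$. Since $\int_0^T\|\Sigma\|^2\ud r<\infty$ a.s., this identity passes to the limit in Theorem \ref{th:chain}(i). Part (ii) of that theorem completes the proof.\qed

\section{Optimality of the H\"older exponent}\label{sec:sharp}

A \emph{modulus} is a concave nondecreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$. It satisfies
\begin{equation}\label{eq:mod}
\omega(q)\min(1,d/q)\le\omega(d),\qquad q>0,\ d\ge0 .
\end{equation}
Both counterexamples rely on the following uniform boundedness argument.

\begin{Lemma}\label{lm:baire}
Let $\X$ be a continuous adapted $H$-valued process, $t\le T$ and $\ep_n\to0$. Let $(F_n)$ be bounded in $C_b^1(H)$, and let $(N_n)$ be martingales with $\sup_n\E N_n(T)^2<\infty$. Suppose that $\zeta_n=[F_n(\X),N_n]^{\ep_n}(t)$ satisfies
\[
\E\zeta_n\to\infty,\qquad\|\zeta_n\|_{L^2}\le C\,\E\zeta_n .
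\]
Then there is $F\in C^1_b(H)$ such that $F(\X)$ is not a weak Dirichlet process.
\end{Lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\P(\zeta_n>\E\zeta_n/2)\ge1/(4C^2)$. Fix $\eta<1/(16C^2)$. Let $\mathcal M^2$ be the Banach space of continuous square integrable martingales. The maps $\mathcal B_n(F,N)=[F(\X),N]^{\ep_n}(t)$ are bilinear and continuous from $C_b^1(H)\times\mathcal M^2$ to $L^2(\Omega)$.

If the conclusion failed, each sequence $\mathcal B_n(F,N)$ would converge in probability. The closed sets
\[
\{(F,N):\ \P(|\mathcal B_n(F,N)|>j)\le\eta\ \text{ for all }n\},\qquad j\ge1,
\]
would then cover $C_b^1(H)\times\mathcal M^2$. By Baire's theorem, one of them has an interior point. By bilinearity, $\P(|\mathcal B_n(F,N)|>4j)\le4\eta$ for all $n$ and all $(F,N)$ near the origin. After rescaling, $\P(|\zeta_n|>j')\le4\eta$ for some $j'$ and all $n$. This is a contradiction.
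\end{proof}

\subsection{An autonomous equation for every $\gamma$}

Let $\gamma\in(0,1/2)$ and let $(e_k)_{k\ge1}$ be an orthonormal basis of $H=U$. Let $Ae_k=-\lambda_ke_k$, where $\lambda_k=\lambda_1k^{1/(2\gamma)}$ and $\lambda_1>0$. Then $\|e^{rA}\|_2\le Cr^{-\gamma}$. So Theorem \ref{th:main} applies to every bounded $\sigma$ whose modulus of continuity in operator norm is $O(r^{2\gamma})$.

\begin{Theorem}\label{th:diag}
Let $\omega$ be a modulus with $\limsup_{r\to0}\omega(r)/r^{2\gamma}=\infty$. There is $\sigma:H\to\mathcal L(H)$, with $\|\sigma\|\le1$ and $\|\sigma(x)-\sigma(y)\|\le\omega(|x-y|)$, having the following properties. The equation
\[
\ud\X=A\X\ud t+\sigma(\X)\ud\W,\qquad\X(0)=0,
\]
has a unique continuous mild solution, and $F(\X)$ is not a weak Dirichlet process for some $F\in C^1_b(H)$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the coefficient.} For $n\ge1$, put
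\[
J_n=\{k:2^n<k<2^{n+1}\},\quad\ep_n=1/\lambda_{2^n},\quad\omega_n=\omega(\sqrt{\ep_n}),\quad\rho_n^2=|J_n|\,\omega_n^2\ep_n .
\]
Then $(\rho_n)$ is bounded, and $\rho_n/\sqrt{\ep_n}$ is comparable to $\omega_n\ep_n^{-\gamma}$. The latter sequence is unbounded, because $(\ep_n)$ is geometric and $\omega$ is monotone.

With $\psi(v)=\min(v^+,1)$, define
\[
\sigma(x)e_k=\omega_n\,\psi\big(\langle x,e_{2^n}\rangle/\sqrt{\ep_n}\big)\,e_k\quad(k\in J_n),
\]
and $\sigma(x)e_k=e_k$ when $k$ is a power of two. The bound on the modulus follows from \eqref{eq:mod}.

The coordinates $X^{2^n}$ are Ornstein--Uhlenbeck processes, and they determine all the others. This gives existence and uniqueness. Continuity in $H$ follows from the factorization method \cite{DZ}, since $\sigma$ is bounded and $\gamma<1/2$.

\emph{Step 2: the correlation.} Fix $n$ with $\ep=\ep_n\le T/2$. Put $N_n=\langle\W,e_{2^n}\rangle$, $V=X^{2^n}/\sqrt\ep$ and $Q=\sum_{k\in J_n}(X^k)^2$. Given $N_n$, each $X^k(s)$ with $k\in J_n$ is a centered Gaussian variable with variance
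\[
\omega_n^2\int_0^se^{-2\lambda_k(s-r)}\psi(V(r))^2\ud r\le\omega_n^2\ep .
\]
Hence $\|Q(s)\|_{L^4}\le C\rho_n^2$.

Let $t\le T/2$. The quantity $\E[\psi(V(r))^2\Delta_\ep N_n(t)]$ vanishes for $r\le t$. For $t\le r\le t+\ep$, Gaussian integration by parts shows that it equals
\[
\sqrt\ep\,\big(1-e^{-(r-t)/\ep}\big)\,\E\big[(\psi^2)'(V(r))\big]\ge0 .
\]
For $r\ge t+\ep/2$ it is at least $c\sqrt\ep$, because the variance of $V(r)$ lies in $[(1-e^{-1})/2,1/2]$. As $\lambda_k\ep\le2^{1/(2\gamma)}$ on $J_n$, it follows that
\[
\E[Q(t+\ep)\,\Delta_\ep N_n(t)]\ge c\rho_n^2\sqrt\ep .
\]

\emph{Step 3: the functions.} Let $\Pi_n$ be the projection on the span of $(e_k)_{k\in J_n}$. For $\Lambda\ge1$, put
\[
F_n(x)=\Lambda\rho_n\Big(1-\exp\big(-|\Pi_nx|^2/(\Lambda\rho_n)^2\big)\Big).
\]
Then $0\le F_n\le\Lambda\rho_n$ and $|\partial_xF_n|\le1$. Moreover $|F_n(\X)-Q/(\Lambda\rho_n)|\le Q^2/(2\Lambda^3\rho_n^3)$. Since $\E[F_n(\X(t))\Delta_\ep N_n(t)]=0$, we obtain
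\[
\E\big[\Delta_\ep F_n(\X)(t)\,\Delta_\ep N_n(t)\big]\ge(c\Lambda^{-1}-C\Lambda^{-3})\,\rho_n\sqrt\ep .
\]
Fix $\Lambda$ large, independently of $n$. Then $\zeta_n=[F_n(\X),N_n]^{\ep_n}(T/2)$ satisfies
\[
\E\zeta_n\ge c\rho_n/\sqrt{\ep_n},\qquad\|\zeta_n\|_{L^2}\le C\rho_n/\sqrt{\ep_n}.
\]
Lemma \ref{lm:baire} applies along a subsequence.
\end{proof}

\subsection{The heat equation with a local coefficient}

Let $H=L^2(0,1)$ and $A=\partial_\xi^2$ with periodic boundary conditions. Let $\beta$ be a real Brownian motion independent of $\W$. We consider the following special case of \eqref{eq:she}:
\begin{equation}\label{eq:ex}
\ud u=\partial_\xi^2u\ud t+\varphi(t,u(t,\xi))\ud\W+\alpha(t)\ud\beta,\qquad u(0)=0 .
\end{equation}

\begin{Theorem}\label{th:heat}
Let $\omega$ be a modulus with $\limsup_{r\to0}\omega(r)/\sqrt r=\infty$. There are Borel functions $\alpha:[0,T]\to\{0,1\}$ and $\varphi:[0,T]\times\R\to[-1,1]$, with
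\[
|\varphi(t,v)-\varphi(t,v')|\le\omega(|v-v'|),
\]
such that \eqref{eq:ex} has a unique jointly continuous mild solution $u$, and $F(u)$ is not a weak Dirichlet process for some $F\in C_b^1(H)$.
\end{Theorem}

Together with Corollary \ref{cor:she}, this gives an exact criterion. \emph{The $C^{0,1}$ decomposition holds for all equations \eqref{eq:she} whose bounded coefficient has modulus $\omega$ if and only if $\omega(r)=O(\sqrt r)$ as $r\to0$.}

The idea of the proof is that a noise vanishing on a lattice $q\mathbf Z$ keeps the values of $u$ close to that lattice. Two lattice valued functions whose means differ by $d$ are at $L^2$-distance at least $\sqrt{qd}$. The white noise can therefore amplify a small Brownian change of the mean.

\begin{Lemma}\label{lm:energy}
Let $f:\R\to\R$ be bounded and Lipschitz, with $f=0$ on $q\mathbf Z$. Suppose that $\ud u=\partial_\xi^2u\ud t+f(u)\ud\W$ on $[s,s']$ and $\E|u(s)|^2<\infty$. Then
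\[
\E|u(s')|^2\le\E|u(s)|^2+q^2/4 .
\]
\end{Lemma}

\begin{proof}
We argue as in the proof of the comparison theorem in \cite{DP}. Let $u_j$ solve the equation from $u(s)$, with $\W$ replaced by its projection on the first $j$ elements $e_1,\dots,e_j$ of the trigonometric basis. By dominated convergence and Gronwall's lemma, $u_j(s')\to u(s')$ in $L^2(\Omega;H)$.

Let $\Phi$ be the piecewise affine interpolation of $v^2$ at the points of $q\mathbf Z$. It is convex, and $v^2\le\Phi(v)\le v^2+q^2/4$. Let $\Phi_\delta$ be a symmetric mollification at scale $\delta<q/2$. Then $\Phi_\delta\to\Phi$ uniformly and $0\le\Phi_\delta''\le Cq/\delta$. Also $\Phi_\delta''$ is supported within distance $\delta$ of $q\mathbf Z$, where $f^2\le\operatorname{Lip}(f)^2\delta^2$.

Each $u_j$ is a variational solution. Apply It\^o's formula \cite{Pa} to $\int_0^1\Phi_\delta(u_j)\ud\xi$. Its drift is
\[
-\int_0^1\Phi_\delta''(u_j)|\partial_\xi u_j|^2\ud\xi+\frac12\int_0^1\Phi_\delta''(u_j)f(u_j)^2\sum_{i\le j}e_i^2\ud\xi\le Cjq\operatorname{Lip}(f)^2\delta .
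\]
Letting $\delta\to0$ gives $\E\int\Phi(u_j(s'))\ud\xi\le\E\int\Phi(u(s))\ud\xi$. We conclude by letting $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:heat}]
\emph{Step 1: the coefficients.} Let $n_0\ge1$ be an absolute integer, to be fixed in Step 2. For $n\ge1$, put
\[
\ell=2^{-n-1}T,\qquad\eta=\min\{1,\ell^{1/4},(\ell/n)^2\}.
\]
By the assumption on $\omega$, we can choose $q>0$ such that, with $h=\eta^2q^2$,
\begin{equation}\label{eq:par}
q\le\eta^4\omega(q)^2,\qquad(n_0+2)h\le\ell/2 .
\end{equation}
In particular $q\le\eta^4$. The dependence of $\ell,\eta,q,h$ on $n$ is omitted.

The $n$-th block is the interval $[T-4\ell,T-2\ell)$. On its first half, $\alpha=\varphi=0$. Its second half contains as many consecutive cycles of length $(n_0+2)h$ as possible, followed by a remainder on which $\alpha=\varphi=0$. There are at least $\ell/(2(n_0+2)h)$ cycles. Each consists of three phases, in this order:
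\begin{itemize}
\item \emph{forcing}, of length $h$, with $\alpha=1$ and $\varphi=0$;
\item \emph{pinning}, of length $h$, with $\alpha=0$ and $\varphi(t,v)=\pi^{-1}\omega(q)\sin(\pi v/q)$;
\item \emph{rest}, of length $n_0h$, with $\alpha=\varphi=0$.
\end{itemize}
Put $\alpha=\varphi=0$ at time $T$. By \eqref{eq:mod}, $\varphi$ has modulus $\omega$. It is uniformly Lipschitz in $v$ on every $[0,T']$ with $T'<T$. So \eqref{eq:ex} has a unique solution on $[0,T)$. Since $\varphi$ is bounded, the mild formula extends it continuously to $T$.

\emph{Step 2: the pinning estimate.} Put $a(r)=\E|\varphi(r,u(r))|_H^2\le1$. Fix $n$. Let $s=s_k$ be the start of the $k$-th pinning phase of the block, and put $\mu_k=h^{-1/2}\int_s^{s+h}a(r)\ud r$.

The periodic heat kernel $p_r$ satisfies $|p_r|_H^2\ge(8\pi r)^{-1/2}$ and $|\partial_\xi p_r|_H^2\le Cr^{-3/2}$. Also $|x|^2-|e^{hA}x|^2\le2h|\partial_\xi x|^2$. By It\^o's isometry,
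\[
\E|u(s+h)|^2\ge\E|u(s)|^2-2h\,\E|\partial_\xi u(s)|^2+(8\pi)^{-1/2}\mu_k .
\]
The forcing is constant in space and does not contribute to $\partial_\xi u$. Earlier blocks end before $s-\ell$, and the $i$-th pinning phase ends before $s-(k-i)n_0h$. Hence
\[
\E|\partial_\xi u(s)|^2\le C\int_0^s(s-r)^{-3/2}a(r)\ud r\le C\ell^{-1/2}+\frac{C}{h\,n_0^{3/2}}\sum_{i<k}\frac{\mu_i}{(k-i)^{3/2}} .
\]
Since $h\ell^{-1/2}\le q^2$, Lemma \ref{lm:energy} gives
\[
\mu_k\le C_1\Big(q^2+n_0^{-3/2}\max_{i<k}\mu_i\Big)
\]
with an absolute constant $C_1$. Fix $n_0$ so that $C_1n_0^{-3/2}\le1/2$. By induction, $\mu_k\le2C_1q^2$.

Let $S(x)=\int_0^1\sin^2(\pi x(\xi)/q)\ud\xi$. During a pinning phase, $a(r)=\pi^{-2}\omega(q)^2\,\E S(u(r))$. Using $\sqrt h=\eta q$ and \eqref{eq:par}, we conclude that
\begin{equation}\label{eq:pin}
\int_s^{s+h}a(r)\ud r\le C\frac{hq}{\eta}\le C\eta^3h,\qquad\frac1h\int_s^{s+h}\E S(u(r))\ud r\le\frac{Cq}{\eta\,\omega(q)^2}\le C\eta^3 .
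\end{equation}

\emph{Step 3: the functions.} Put $m(x)=\int_0^1x\ud\xi$ and $\vartheta(v)=v-\frac q{2\pi}\sin(2\pi v/q)$. Define
\[
F_n(x)=\eta^{-1/2}\sqrt h\;e^{-S(x)/\eta}\cos\big(m(\vartheta\circ x)/\sqrt h\big).
\]
This function is $C^1$ on $H$. We have $|\partial_xS|\le(2\pi/q)\sqrt S$. Since $\vartheta'(v)=2\sin^2(\pi v/q)$, we also have $|\vartheta'\circ x|_H\le2\sqrt{S(x)}$. Therefore
\[
|F_n|\le\eta^{-1/2}\sqrt h\le1,\qquad|\partial_xF_n|\le(2\pi+2)\sqrt{S/\eta}\;e^{-S/\eta}\le\pi+1 .
\]
Finally, $S\le1$ and $|m(\vartheta\circ x)-m(x)|\le q\sqrt{S(x)}/\pi$. These give
\begin{equation}\label{eq:app}
\big|F_n(x)-\eta^{-1/2}\sqrt h\cos(m(x)/\sqrt h)\big|\le2\eta^{-3/2}\sqrt{h\,S(x)} .
\end{equation}

\emph{Step 4: the covariation.} Write $m_r=m(u(r))$. Then $\ud m_r=\alpha(r)\ud\beta+\langle\varphi(r,u(r)),\ud\W\rangle$. Let $\alpha_n$ be $\alpha$ multiplied by the indicator of the $n$-th block, and put
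\[
N_n=-\int_0^\cdot\alpha_n(r)\sin(m_r/\sqrt h)\ud\beta(r),\qquad\zeta_n=[F_n(u),N_n]^h(T).
\]
Then $\E N_n(T)^2\le T$ and $\|\Delta_hN_n(r)\|_{L^2}\le\sqrt h$. The increment $\Delta_hN_n(r)$ vanishes unless $r\in[s-2h,s]$ for some $s=s_k$. In particular,
\[
\|\zeta_n\|_{L^2}\le2\ell\eta^{-1/2}.
\]
Moreover $\E\zeta_n=h^{-1}\int_0^T\Gamma(r)\ud r$, where $\Gamma(r)=\E[F_n(u(r+h))\,\Delta_hN_n(r)]$. We estimate the contribution of one cycle.

If $r\in[s-2h,s-h]$, then $u(r+h)=e^{hA}u(r)+\int_r^{r+h}\alpha\ud\beta$. The variable $F_n(e^{hA}u(r))$ is orthogonal to $\Delta_hN_n(r)$. Subtracting it, we get $|\Gamma(r)|\le(\pi+1)h$.

If $r\in[s-h,s]$, then $\Delta_hN_n(r)=N_n(s)-N_n(r)$. On $[s-h,s]$, the process $v\mapsto e^{-(s-v)/(2h)}\cos(m_v/\sqrt h)$ is a martingale. Computing its bracket with $N_n$ gives
\[
\E\big[\cos(m_s/\sqrt h)\,\Delta_hN_n(r)\big]=\frac1{\sqrt h}\int_r^se^{-(s-v)/(2h)}\,\E\sin^2(m_v/\sqrt h)\ud v .
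\]
This is nonnegative. For $v\ge s-h/2$, the increment $m_v-m_{s-h}$ is Gaussian, independent of $m_{s-h}$, with variance at least $h/2$. Hence $\E\sin^2(m_v/\sqrt h)\ge(1-e^{-1})/2$ there. So the last display is at least $c\sqrt h$ when $r\le s-h/2$.

By \eqref{eq:pin}, $\|m_{r+h}-m_s\|_{L^2}^2\le C\eta^3h$. Together with \eqref{eq:app} and the second bound in \eqref{eq:pin}, this gives
\[
\frac1h\int_{s-h}^s\big\|F_n(u(r+h))-\eta^{-1/2}\sqrt h\cos(m_s/\sqrt h)\big\|_{L^2}\ud r\le C\sqrt h .
\]
Combining these estimates, we obtain
\[
\frac1h\int_{s-2h}^s\Gamma(r)\ud r\ge h\,(c\eta^{-1/2}-C).
\]
Summing over the cycles yields $\E\zeta_n\ge c'\ell\eta^{-1/2}\ge c'n$ for large $n$. Lemma \ref{lm:baire} now applies with $\ep_n=h$.
\end{proof}

\begin{Remark}
The example uses the forcing $\alpha\ud\beta$ and the time dependence of $\varphi$. For equations driven by white noise alone with a local coefficient, Corollary \ref{cor:she} shows that the exponent $1/2$ is sufficient. Whether it can be lowered in that subclass remains open.
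\end{Remark}

\end{document}
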